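# On the convex $n$-gons determining $(n+1)/2$ distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\geq 9$ be odd, and consider a convex $n$-gon whose vertices determine exactly $(n+1)/2$ distances. We show that it is obtained by deleting vertices from a regular $(n+1)$-gon or $(n+2)$-gon, as Erdős and Fishburn conjectured in 1996. We also answer, for large $n$, their question on the least number of distances in a convex $n$-gon not inscribed in a circle: it is $\lfloor \frac32\lceil \frac n2\rceil\rfloor-1$.

## 1. Introduction

In 1946, in his first paper on distinct distances, Erdős [4] conjectured that the vertices of a convex $n$-gon determine at least $\lfloor n/2\rfloor$ distances, the number given by the regular $n$-gon. Here and below, a convex polygon has no three collinear vertices.

Altman [1] proved this in 1963, and showed that for odd $n$ the regular polygon is the only extremal one. Fishburn [6] completed the equality case. For even $n\geq 8$, the extremal polygons are the regular $n$-gon and the regular $(n+1)$-gon with one vertex removed.

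The next case is that of an odd $n$ and $(n+1)/2$ distances. Any $n$ vertices of a regular $(n+1)$-gon or $(n+2)$-gon give an example, and for $n=7$ there are others [6]. Erdős and Fishburn [5] proved that there are no others for $n=9$, and conjectured the same for all larger odd $n$. We prove their conjecture in full (Theorem 2.6). The method is to force a few consecutive vertices onto a circle, to extend this arc step by step, and to conclude with the group structure of the circle.

One may then ask how many distances are needed before a different kind of polygon appears. Erdős and Fishburn [5] considered the least number $t(n)$ of distances in a convex $n$-gon whose vertices are not concyclic. For points *assumed* to be concyclic, Momihara and Shinohara [8] found the sharp threshold, about $3n/4$, below which $k$ distances force a subset of a regular $2k$-gon or $(2k+1)$-gon. We show that
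$$t(n)=\Big\lfloor \tfrac32\big\lceil \tfrac n2\big\rceil\Big\rfloor-1$$
for all sufficiently large $n$, and that every convex $n$-gon with fewer distances is part of a regular polygon (Theorem 2.10). We have not computed how large $n$ must be in this second result.

## 2. Results

### 2.1. Preliminary Remarks

Let $S$ be the vertex set of a convex $n$-gon. We label it counterclockwise as $(A_i)$, with indices modulo $n$, and denote its distances by $\delta_1<\dots<\delta_k$. A chord of length $\delta_a$ has *rank* $a$, and a chord of rank $k$ is a *diameter*. We write $r(i,j)$ for the rank of $A_iA_j$, and $\angle(i,j,l)$ for the angle $A_iA_jA_l$.

For $p<q<p+n$, the *arc* $[p,q]$ consists of $A_p,\dots,A_q$. Its *span* is $q-p$ and its *base* is $A_pA_q$. An arc is a *cap* if none of its chords is longer than its base.

**Lemma 2.1.** *Let $A,B,C,D$ be vertices in this cyclic order, in either direction. If $|BC|\geq|BD|$, then $|AC|>|AD|$.*

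*Proof.* In a convex quadrilateral, $|AC|+|BD|>|AD|+|BC|$. ∎

Part (c) of the next lemma is due to Altman [1].

**Lemma 2.2.** *Let $[0,m]$ be a cap, and let all indices lie between $0$ and $m$.*

*(a) If $p<x<q$, then $\angle(p,x,q)\geq 60^\circ$.*

*(b) A path with increasing indices turns by less than $180^\circ$ in total. Hence at most one of its angles is not obtuse, and $r(y,x)<\max\{r(p,x),r(y,q)\}$ for $p<y<x<q$.*

*(c) If $p<q$ and $[p,q]\neq[0,m]$, then $r(p,q)\geq q-p$.*

*Proof.* The base is a longest side of every triangle $A_0A_xA_m$. So $\angle(p,x,q)\geq\angle(0,x,m)\geq60^\circ$, and the two angles at the base are acute. For (b), prolong the path so that it goes from $A_0$ to $A_m$. Its total turning is then the sum of the two acute angles that it makes with the base.

For (c), we use induction on $q-p$. Let $q-p\geq2$, $y=p+1$ and $x=q-1$. It suffices to show that $r(p,x)$ or $r(y,q)$ is smaller than $r(p,q)$. If not, then
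$$\angle(p,q,x)\geq\angle(p,x,q)\geq\angle(0,x,m)\geq\angle(0,m,x),$$
and likewise $\angle(q,p,y)\geq\angle(m,0,y)$. Thus the path $p,y,x,q$ turns at least as much as the path $0,y,x,m$ (possibly $x=y$). But its angles are at least as large as those of the second path, and one is strictly larger. This is a contradiction. ∎

An arc of span at least $3$ is *regular* if its vertices are equally spaced on a circle and each of its chords of span $j$ has length $\delta_j$. Given a regular arc, we denote by $Z$ the centre of the circle and by $\theta$ the central angle of a side. We continue its vertices in both directions to an equally spaced sequence $(C_j)_{j\in\mathbb Z}$, with $C_j=A_j$ on the arc. We put $c_j=|C_0C_j|$, which is proportional to $\sin(j\theta/2)$ for $0\leq j\theta\leq360^\circ$.

**Lemma 2.3.** *Let $A_jA_{j+1}$ be a side of a regular arc, and let $a\geq1$ satisfy $(a+1)\theta<360^\circ$. If $X\in S$, $|XA_j|=c_{a+1}$ and $|XA_{j+1}|=c_a$, then $X=C_{j+1+a}$. If the two distances are exchanged, then $X=C_{j-a}$.*

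*Proof.* The stated point has the same two distances as $X$, and lies on the same side of the line $A_jA_{j+1}$. ∎

The following use of Kneser's theorem comes from Momihara and Shinohara [8].

**Lemma 2.4.** *Suppose that $S$ is concyclic, with set of arguments $\Theta\subset\mathbb R/2\pi\mathbb Z$, and that $2k+1<3n/2$. Then $\Theta-\Theta$ is a subgroup of order $2k$ or $2k+1$. In particular, $S$ is contained in a regular polygon with that many vertices.*

*Proof.* We have $|\Theta-\Theta|\in\{2k,2k+1\}$. Let $H$ be the stabilizer of $\Theta-\Theta$. Kneser's theorem (see [12]) states that $|\Theta-\Theta|\geq2|\Theta+H|-|H|$. If $\Theta$ met two cosets of $H$, this would be at least $3n/2$. So $\Theta$ lies in one coset, and $\Theta-\Theta=H$. ∎

The last lemma will allow us to find a first regular arc.

**Lemma 2.5.** *Assume $\delta_1=1$, and let $V,U,O,X,Y$ be vertices of a cap, in this order. Put $L=|OV|$, $R=|OX|$ and $\beta=\angle VOX$. Suppose that*
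$$|OU|=1,\qquad |XU|=R\geq L,\qquad |YU|=|XV|,\qquad |YO|\leq|YV|.$$
*Then $L/2-R\cos\beta>1/\sqrt2$ and $L>1+\sqrt2$.*

*Proof.* Take $O=(0,0)$ and $V=(L,0)$, with $X,Y$ above the horizontal axis and $U$ below it. Let $\alpha=\angle UOX$. Then $R\cos\alpha=1/2$ and $60^\circ\leq\beta<\alpha<90^\circ$. The number $g=L/2-R\cos\beta$ is therefore less than $(L-1)/2$, and the second conclusion follows from the first.

Suppose that $g\leq1/\sqrt2$. The vector $w=Y-X$ has argument $\psi=\angle VXY-\angle OVX$. Convexity gives $\psi<\beta$. Since $\angle VXY\geq60^\circ$ and $\angle OVX<120^\circ$, we also have $\psi>-60^\circ$. The abscissa of $Y$ is at most $L/2$, so
$$0<|w|\cos\psi\leq g.$$
In particular, $g>0$. Hence $\angle OVX$ is acute and $\psi>-30^\circ$. As $|w|\geq1$, the last display now forces $\psi\geq45^\circ$.

The argument of $X-U$ is $\beta+180^\circ-2\alpha$, which lies between $\beta$ and $180^\circ-\alpha$. The angle between $w$ and $X-U$ is thus less than the acute angle $135^\circ-\alpha$. Consequently,
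$$2Lg=|XV|^2-R^2=|YU|^2-|XU|^2=|w|^2+2w\cdot(X-U)>1+\sqrt2R(\sin\alpha-\cos\alpha).$$
Since $R\geq1$, we have $R\sin\alpha=\sqrt{R^2-1/4}\geq R-1/5$. So $2Lg>1+\sqrt2(R-7/10)>\sqrt2L$, contrary to our assumption. ∎

### 2.2. Main Theorem

**Theorem 2.6.** *Let $n\geq9$ be odd. If a convex $n$-gon determines exactly $(n+1)/2$ distances, then its vertices are $n$ of the vertices of a regular $(n+1)$-gon or of a regular $(n+2)$-gon.*

*Proof.* We have $n=2k-1$. The case $n=9$ is the theorem of [5], so we assume $k\geq6$. We scale so that $\delta_1=1$.

Suppose that the base of an arc $[0,m]$ is a diameter. By Lemma 2.2(c), $r(0,m-1)$ and $r(1,m)$ are at least $m-1$. Hence $m\leq k+1$, and in case of equality both of these chords are diameters. The complementary arc gives $m\geq k-2$. We distinguish two cases, of which only the second will turn out to be possible.

**Case 1.** *Every chord $A_iA_{i+k}$ is a diameter.*

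The vertex $A_{x-k+1}$ is then equidistant from $A_x$ and $A_{x+1}$. Lemma 2.1 gives $r(p,x)<r(p,x+1)$ for $x-k+1<p<x$, and the same holds in the other direction. Thus, among arcs of span at most $k-1$, the rank of the base increases strictly with inclusion. It follows that each side has rank $1$ or $2$, and we call it *short* or *long* accordingly. Also, the base of an arc of span $k-2$ has rank $k-2$ or $k-1$, and it has rank $k-1$ if the arc contains a long side.

We first show that no $n-1$ sides have the same length. Put $V_j=A_{jk}$. Each triangle $V_{j-1}V_jV_{j+1}$ consists of two diameters and a side, and all these triangles have the same orientation. If $n-1$ sides were equal, we could assume the triangles congruent for $1\leq j\leq n-1$. The direct isometry taking $(V_0,V_1)$ to $(V_1,V_2)$ would then take every $V_j$ to $V_{j+1}$. The polygon would be regular, with only $k-1$ distances.

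Write $e_x=A_xA_{x+1}$, and say that $e_x$ and $e_{x+k-1}$ *face* each other. This relation arranges the sides in one cycle of odd length $n$. To such a pair we attach the chord $A_{x+1}A_{x+k-1}$, of span $k-2$. Let $\varphi,\varphi'<60^\circ$ be the angles subtended by $e_x$ at $A_{x+k}$ and by $e_{x+k-1}$ at $A_x$. The squared length of the attached chord is
$$\delta_k^2\,|1-e^{i\varphi}-e^{-i\varphi'}|^2=\delta_k^2\big(3-2\cos\varphi-2\cos\varphi'+2\cos(\varphi+\varphi')\big).$$
This is symmetric, and strictly decreasing in each angle. So long–long, mixed and short–short pairs give three increasing lengths, while only two ranks are available. A mixed pair exists, since both side lengths occur.

*Case 1.1. Two facing sides, say $e_0$ and $e_{k-1}$, are long.* Then long–long pairs give rank $k-2$, and there is no short–short pair. The first fact shows that $e_1,\dots,e_{k-2}$ are short. The second then shows that $e_k,\dots,e_{2k-2}$ are long. But now the long–long pair $e_{k-1},e_{2k-2}$ encloses a long side, which is impossible.

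*Case 1.2. No two facing sides are long.* As $n$ is odd, there is a short–short pair, so mixed pairs give rank $k-2$. Let $e_0$ be long. Both sides $e_{\pm(k-1)}$ are short, and so are the enclosed sides $e_{\pm1},\dots,e_{\pm(k-2)}$. This gives $n-1$ equal sides, which we have excluded.

**Case 2.** *Some chord $A_iA_{i+k}$ is not a diameter.*

We choose a cap $[0,m]$ as follows. If some arc of span $k+1$ has a diameter as its base, we take that arc. Otherwise, every diameter has the form $A_iA_{i+k}$. Since $k$ is coprime to $n$ and $2k\equiv1\pmod n$, we can then relabel so that $r(0,k)=k$ and $r(1,k)<k$. In this situation $r(1,k)=k-1$, and we take $m=k$. With either choice, $A_0A_k$ is a diameter.

The arcs $[p,m-p]$ with $0\leq p<m/2$ will be called *central*. Our first claim adapts Altman's analysis of the equality case [1].

**Claim 1.** *Every central arc $[p,q]$ of span $\sigma\geq3$ is a cap and satisfies*
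$$\begin{gathered}\min\{r(p,q-1),r(p+1,q)\}=\sigma-1,\\ r(p,x)\leq r(p,q-1),\qquad r(x,q)\leq r(p+1,q)\qquad(p<x<q).\end{gathered}\tag{1}$$
*In every central arc other than $[0,m]$, the rank of the base equals the span, and all other chords have smaller rank.*

*Proof of claim.* The first assertion holds for $[0,m]$ by our choice. Suppose that it holds for $[p,q]$. As this arc is a cap, Lemma 2.1 shows that $r(p+1,q-1)$ is smaller than both $r(p,q-1)$ and $r(p+1,q)$. By (1) and Lemma 2.2(c), it equals $\sigma-2$.

Let $p+1<x<q-1$. If $r(p+1,x)\geq r(p+1,q-1)$, Lemma 2.1 gives $r(p,x)>r(p,q-1)$, contrary to (1). So $r(p+1,x)<\sigma-2$, and symmetrically $r(x,q-1)<\sigma-2$. Lemma 2.2(b) gives the same bound for the chords joining two interior vertices of $[p+1,q-1]$. This proves the second assertion for that arc. If its span is at least $3$, the first assertion follows by Lemma 2.2(c), and we can continue inwards. ∎

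We record a consequence:
$$\text{in a central arc of span }\sigma,\text{ every chord of span at most }\sigma-2\text{ has rank at most }\sigma-1.\tag{2}$$
For $[0,m]$ itself, this follows from the choice of $m$.

**Claim 2.** *The central arc of span $3$ (for odd $m$) or $4$ (for even $m$) is regular.*

*Proof of claim.* First let $m$ be odd, and shift the indices so that the central side is $[0,1]$. Claim 1 gives
$$r(0,1)=1,\qquad r(-1,1)=r(0,2)=2,\qquad r(-1,2)=3,\qquad r(-1,0),\,r(1,2)\leq2.$$
Suppose that $r(1,2)=2$. Then $\angle(0,1,2)$ is acute, so $\angle(-1,0,1)$ is obtuse. Hence $r(-1,0)=1$ and $\delta_2<2$. Lemmas 2.1 and 2.2(c), together with (2), give
$$3\leq r(0,3)<r(1,3)\leq4\leq r(-1,3).$$
Lemma 2.5 therefore applies to $A_{-1},A_0,A_1,A_2,A_3$, and yields $\delta_2>1+\sqrt2$, a contradiction. So $r(1,2)=1$, and by symmetry $r(-1,0)=1$. The arc $[-1,2]$ has equal sides and equal angles, and it is regular.

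Now let $m$ be even, and shift the indices so that the central vertex is $A_0$. This time,
$$r(0,\pm1)=1,\quad r(-1,1)=2,\quad r(-2,1)=r(-1,2)=3,\quad r(-2,2)=4,\quad r(0,\pm2)\in\{2,3\}.$$
In particular, $\delta_2<2$. Suppose that $r(0,2)=3$. As before,
$$4\leq r(-1,3)<r(0,3)\leq5\leq r(-2,3),$$
and Lemma 2.5 applies to $A_{-2},A_{-1},A_0,A_2,A_3$. With $\beta=\angle(-2,0,2)$, it gives
$$|A_{-2}A_0|=\delta_3>1+\sqrt2,\qquad \cos\beta<\frac12-\frac1{\sqrt2\,\delta_3}.$$
The angles $\angle(-2,0,1)$ and $\angle(-1,0,2)$ are now both equal to $\alpha=\arccos(1/(2\delta_3))$. As $\alpha$ is acute, $\angle(0,1,2)$ is obtuse. Hence $r(1,2)\leq2$ and $\delta_3<1+\delta_2<3$. We obtain $\delta_2>\sqrt2$, so $\angle(-1,0,1)$ is obtuse. However, $\delta_3<3$ implies $\alpha<81^\circ$ and $\beta>74^\circ$, whence
$$\angle(-1,0,1)=2\alpha-\beta<88^\circ.$$

This contradiction shows that $r(0,2)=2$, and by symmetry $r(-2,0)=2$. The triangles $A_{-1}A_0A_2$ and $A_1A_0A_{-2}$ are then congruent. It follows that $\angle(1,0,2)=\angle(-1,0,-2)$, so the triangles $A_0A_1A_2$ and $A_0A_{-1}A_{-2}$ are congruent too. Their equal angles at $A_{\pm1}$ are obtuse by Lemma 2.2(b). Thus $r(1,2)=r(-2,-1)=1$, and $[-2,2]$ is regular. ∎

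**Claim 3.** *Suppose that the central arc of span $\sigma$ is regular, where $3\leq\sigma\leq k-2$. If $\sigma+2<m$, then the central arc of span $\sigma+2$ is regular. If $\sigma+2=m=k$, then $[0,m]$ contains a regular arc of span $k-1$.*

*Proof of claim.* Label the given arc $[0,\sigma]$. Put $X=A_{\sigma+1}$, $X'=A_{-1}$, and let $r_j$ be the rank of $XA_j$. We know that $|XX'|=\delta_{\sigma+2}$, and that
$$r_0\in\{\sigma+1,\sigma+2\},\qquad \sigma+1-j\leq r_j\leq\sigma+1\quad(1\leq j\leq\sigma).$$
The mirror statements hold for $X'$. By Claim 1, at most one of $XA_0$ and $X'A_\sigma$ has rank $\sigma+2$, and neither does if $\sigma+2<m$. Lemma 2.2(b) gives $(\sigma-1)\theta<180^\circ$, so $(\sigma+1)\theta<360^\circ$.

Put $\Delta_j=|XA_{j+1}|^2-|XA_j|^2$. For a side with both ends on the circle,
$$\Delta_j=-2(X-Z)\cdot(A_{j+1}-A_j).$$
The cap turns by less than $180^\circ$. So, for three such sides with indices $i<j<l$,
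$$\Delta_j\text{ is a linear combination of }\Delta_i\text{ and }\Delta_l\text{ with positive coefficients.}\tag{3}$$
Moreover, if $X\neq Z$, at most one of these numbers vanishes.

Call $X$ *good* if $r_\sigma<r_{\sigma-1}$, and use the mirror definition for $X'$. We first locate a good vertex. If $X$ is good, then $\Delta_0\leq0$ and $\Delta_{\sigma-1}<0$, so $r_1>\dots>r_\sigma$ by (3). Hence $r_j\leq\sigma+2-j$, and $(r_{\sigma-1},r_\sigma)$ is $(2,1)$, $(3,2)$ or $(3,1)$.

In the last case, the triangle inequality gives $1+2\cos\theta=\delta_3<2$. So $\theta>60^\circ$ and $\sigma=3$. If $\tau$ is the exterior angle at $A_3$, then $120^\circ<2\theta<2\theta+\tau<180^\circ$, and
$$|XA_0|^2-|XA_1|^2=1+2\big(\cos\theta+\cos2\theta+\cos(2\theta+\tau)\big)<0.$$
This contradicts $r_0\geq r_1$. By Lemma 2.3, a good $X$ is therefore $C_{\sigma+1}$ or $C_{\sigma+2}$. In the latter case $r_\sigma=2$ forces $r_1=\sigma+1$, that is, $c_{\sigma+1}=\delta_{\sigma+1}$.

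Next we show that both vertices are good. One of the angles of the polygon at $A_0$ and $A_\sigma$ is obtuse, so we may assume that $X'$ is good, and hence on the circle. Suppose that $X$ is not good, so that $\Delta_{\sigma-1}\geq0$. We have $X\neq Z$, because $|XX'|>|XA_1|$. If $\Delta_0=0$, then (3) gives $r_2>r_1=r_0$, which is impossible. So $\Delta_0<0$, and (3) gives $\Delta_{-1}<0$. This forces $r_0=\sigma+1$ and $r_1=\sigma$.

We cannot have $r_2=\sigma-1$, since Lemma 2.3 would give $X=C_{\sigma+1}$, which is good. So $\Delta_1\geq0$, and (3) yields
$$\sigma\leq r_2<r_3<\dots<r_\sigma\leq\sigma+1.$$
Thus $\sigma=3$, and in particular $\sigma+2<m$. Whether $X'$ is $C_{-1}$ or $C_{-2}$, we get $c_4=\delta_4$. But then $|XA_0|=c_4$ and $|XA_1|=c_3$, so $X=C_4$ is good after all.

Both vertices are therefore good. If $X=C_{\sigma+1}$ and $X'=C_{-1}$, the arc $[-1,\sigma+1]$ is regular and we are done. Otherwise, by symmetry, $X=C_{\sigma+2}$ and $X'=C_{-a}$ with $a\in\{1,2\}$. The vertices occur in order on the circle, so $(\sigma+2+a)\theta<360^\circ$. We have $c_{\sigma+1}=\delta_{\sigma+1}$ and $c_{\sigma+2+a}=\delta_{\sigma+2}$. Concavity of the sine gives $c_{\sigma+2}>\delta_{\sigma+1}$, that is, $r_0=\sigma+2$. This requires $\sigma+2=m$, and it cannot also happen on the side of $X'$. So $a=1$, and $[-1,\sigma]$ is a regular arc of span $k-1$. ∎

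We return to the original labels. By Claims 2 and 3, one of $[0,k-1]$ and $[1,k]$ is regular. After a reflection, we may assume that $[1,k]$ is regular and that $A_0A_k$ is a diameter. We rescale so that the circle has radius $1$. The inequality $c_{k-1}>c_{k-2}$ means that
$$(2k-3)\theta<360^\circ.\tag{4}$$

**Claim 4.** *All vertices lie on this circle.*

*Proof of claim.* Let $X\neq Z$ be a vertex off the circle, and let $r_j$ be the rank of $XA_j$ for $1\leq j\leq k$. Suppose that two consecutive terms of this sequence are $a<b$, in either order. By Lemma 2.3, $b=a+1$ is possible only if $b=k$. If $a\leq k-3$, we therefore have $b\geq a+2$, and the triangle inequality gives
$$c_1>c_{a+2}-c_a=2c_1\cos\frac{(a+1)\theta}{2}.$$
Using (4), we conclude that
$$(a+1)\theta>120^\circ\quad\text{and}\quad a>\frac{2k}3-2.\tag{5}$$

If the $k$ ranks $r_j$ were distinct, one of them would be $1$, contrary to (5). So $r_i=r_j$ for some $i<j$. With $\mu=(i+j)/2$, there is then a real $y\neq0$ such that
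$$|XA_l|^2=1+y^2-2y\cos\big((l-\mu)\theta\big)\qquad(1\leq l\leq k).$$
Here $y$ is the signed coordinate of $X$ on the bisector of $A_iA_j$, with origin $Z$. By (4), $|l-\mu|\theta<180^\circ$. Hence $r_l$ is a strictly monotone function of $|l-\mu|$.

One of the ranges $l\leq\mu$ and $l\geq\mu$ contains $h\geq\lceil k/2\rceil$ indices; we take the larger. Put their ranks in increasing order, and let $a$ be the first. Every gap, except possibly the last, is at least $2$. Therefore $a\leq k+3-2h\leq3$, and (5) gives
$$\frac{2k}3-2<a\leq k+3-2h.$$
The only solution is $k=6$, $h=3$, $a=3$. Then $\mu=7/2$, the three ranks are $3,5,6$, and $30^\circ<\theta<40^\circ$.

Thus every vertex off the circle, including $Z$ if it is a vertex, lies on the axis of symmetry of $[1,k]$. This axis meets the boundary of the polygon only once outside that arc. So there is at most one such vertex $X$.

If $X=Z$, the other $n-1$ vertices lie in an open semicircle. They determine at least $n-2>k$ distances, which is impossible.

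If $X\neq Z$, then $k=6$, $c_3^2<3$ and $c_5^2>3.7$. As $X$ lies beyond the chord $A_1A_6$, we have $y<1$. If $y>0$, then $c_5^2=|XA_2|^2<1+y^2-y<1$, which is false. So $y<0$ and $(r_1,\dots,r_6)=(3,5,6,6,5,3)$. The formula for $|XA_l|^2$ gives
$$\delta_6^2=c_5^2+\frac{c_5^2-c_3^2}{2\cos\theta}>4.$$
No chord of the circle is that long, so the diameter $A_0A_6$ must have $X$ as an endpoint. This contradicts $r_6=3$. ∎

Finally, $2k+1<3(2k-1)/2$. By Lemma 2.4, $S$ is contained in a regular polygon with $2k=n+1$ or $2k+1=n+2$ vertices. ∎

### 2.3. Polygons Not Inscribed in a Circle

This subsection relies on five published results.

- **(A)** (Pach and de Zeeuw [10, Theorems 1.1 and 1.2].) Any $N$ points on a plane algebraic curve of degree $d$ containing no line or circle determine $\Omega_d(N^{4/3})$ distances. Between $N$ points on one circle and $N$ points on a non-concentric circle, there are $\Omega(N^{4/3})$ distances.
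- **(B)** (Guth and Katz [7].) For a planar set $P$ of $N$ points and $2\leq t\leq N$, there are $O(N^3/t^2)$ direct isometries $g$ with $|P\cap gP|\geq t$.
- **(C)** (Tao's noncommutative Balog–Szemerédi–Gowers theorem [11].) Let $G$ be a set of $N$ elements of a group, with at least $cN^3$ solutions of $g_1g_2^{-1}=g_3g_4^{-1}$ in $G$. Then there are a set $H=H^{-1}$ with $|H^7|=O_c(N)$ and an element $x$ with $|G\cap xH|=\Omega_c(N)$.
- **(D)** (Plünnecke–Ruzsa, see [12].) If a finite subset $\Theta$ of an abelian group satisfies $|\Theta-\Theta|\leq K|\Theta|$, then $|\Theta+\Theta-\Theta-\Theta|\leq K^4|\Theta|$.
- **(E)** (A special case of Pach and Sharir [9].) There are $O(N^{4/3})$ incidences between $N$ points and $N$ translates of the graph of a strictly convex function on an interval.

**Proposition 2.7.** *A convex $n$-gon with at most $Kn$ distances has $\Omega_K(n)$ concyclic vertices.*

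*Proof.* All implicit constants depend on $K$, and we may assume $n$ large. There is an arc with at least $n/4$ sides whose directions lie in one half-open quadrant. Within this arc, ranks increase strictly with inclusion.

Choose $\Omega(n)$ disjoint triples $(i,i+1,i+2)$ in the first half of the arc. For each $j$ in the second half, the sum of $r(i,j)-r(i+2,j)$ over these triples is at most $Kn$, so half of the terms are $O(1)$. By the pigeonhole principle, there are fixed $a,b$ such that $\Omega(n^2)$ pairs $(i,j)$ satisfy
$$\big(r(i,j),r(i+1,j),r(i+2,j)\big)=(t+a,t+b,t)$$
for some $t$. Let $T_i$ be the set of values of $t$ that occur for $i$. Since $i$ and $t$ determine $j$, we have $\sum|T_i|=\Omega(n^2)$. By the Cauchy–Schwarz inequality, there is an index, say $0$, such that $|T_0\cap T_i|=\Omega(n)$ for $\Omega(n)$ indices $i$.

For each of these $i$, define an affine map $g_i\colon X\mapsto X'$ by
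$$|X'A_{i+l}|^2-|X'A_i|^2=|XA_l|^2-|XA_0|^2\qquad(l=1,2).$$
Each $t\in T_0\cap T_i$ gives a different vertex $X$ such that $g_i(X)\in S$ and
$$|g_i(X)-A_i|^2-|X-A_0|^2=0.$$
If this equation is not an identity, it defines a curve of degree at most $2$ through $\Omega(n)$ vertices. No three of them are collinear, so (A) shows that the curve is a circle, and we are done.

We may therefore assume that each of these equations is an identity. Then $g_i$ is an isometry taking $A_0$ to $A_i$. Comparing linear terms in its definition gives $g_i(A_l)=A_{i+l}$ for $l=1,2$. So the $g_i$ are direct isometries. Their linear parts are distinct, because the oriented sides of the polygon have distinct directions.

We finish with an argument modelled on Elekes's study of rich affine maps [2]. Each $g_i$ maps $\Omega(n)$ vertices into $S$. By the Cauchy–Schwarz inequality, so does $g_ig_j^{-1}$ for $\Omega(n^2)$ pairs $(i,j)$. By (B), these products take only $O(n)$ values. A second application of Cauchy–Schwarz shows that (C) applies. We get a set $H$ with $|H^7|=O(n)$ such that some $xH$ contains $\Omega(n)$ of the $g_i$. In particular, $H$ has a subset $H'$ of $\Omega(n)$ elements with distinct linear parts.

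If two elements of $H$ did not commute, their commutator would be a nonzero translation $\tau\in H^4$. The elements $u\tau u^{-1}v$, with $u,v\in H'$, would then be distinct: the linear part determines $v$, and the translation $u\tau u^{-1}$ determines $u$. This contradicts $|H^7|=O(n)$. Hence the elements of $H$ commute. One of them is a nontrivial rotation, so all of them fix its centre $O$. For $g_i\in xH$, the vertex $A_i=g_i(A_0)$ lies on the circle with centre $x(O)$ and radius $|OA_0|$. ∎

The next lemma uses the incidence argument of Elekes, Nathanson and Ruzsa [3].

**Lemma 2.8.** *Let $U,V\subset\mathbb R/2\pi\mathbb Z$ have $\Omega(n)$ elements each, with $|U-U|,|V-V|=O(n)$. Let $(a,b)\neq(a',b')$, where $b,b'>0$. Then the sets $\{a-b\cos u:u\in U\}$ and $\{a'-b'\cos v:v\in V\}$ have $O(n^{2/3})$ common elements, uniformly in $a,b,a',b'$.*

*Proof.* Lift $U$ and $V$ to $[-\pi,\pi)$, which at most doubles the sizes of their difference sets. A common element gives a point of $U\times V$ on the curve $\cos v=\lambda\cos u+\kappa$, where $\lambda>0$ and $(\lambda,\kappa)\neq(1,0)$. Along this curve, with $z=\cos u$,
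$$\Big(\frac{dv}{du}\Big)^2=\frac{\lambda^2(1-z^2)}{1-(\lambda z+\kappa)^2}.$$
This rational function is not constant, as its denominator does not vanish at both $z=1$ and $z=-1$. Hence, in $[-\pi,\pi)^2$, the curve splits into $O(1)$ points and strictly convex or concave graphs.

Suppose that one graph $\gamma$ contains $M$ points of $U\times V$. Each translate $\gamma-(u,v)$, with $(u,v)\in U\times V$, contains at least $M$ points of $(U-U)\times(V-V)$. By (E), $M|U||V|=O(n^{8/3})$. ∎

We now describe the extremal polygons. To our knowledge, interleaved regular polygons already appear as examples in [5, 6], and we claim no novelty for the construction. For $m\geq3$ and $\cos(\pi/m)<\rho<1$, let $Q(m,\rho)$ be the convex $2m$-gon whose $j$-th vertex has argument $j\pi/m$, and modulus $1$ for even $j$ and $\rho$ for odd $j$.

**Lemma 2.9.** *The polygon $Q(m,\rho)$ determines at least $\lfloor3m/2\rfloor-1$ distances. For each $m$, equality holds for some $\rho$.*

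*Proof.* For $1\leq j\leq m$, the chords of span $j$ have one length if $j$ is odd, and two different lengths if $j$ is even. This gives a list of $\lfloor3m/2\rfloor$ lengths, in which we must count the repetitions. Put $c=\cos(\pi/m)$.

We check that chords of span $m-2$ are shorter than chords of span $m-1$. For even $m$, this follows from $4c^2<1+\rho^2+2\rho c$. For odd $m$, we need
$$2\rho^2(1+c)-\big(1+\rho^2+2\rho(2c^2-1)\big)>0.$$
The left side equals $(1-c^2)(2c-1)\geq0$ at $\rho=c$, and is strictly increasing for $\rho\geq c$.

By Lemma 2.1, extending any arc of span $j\leq m-2$ by one side therefore lengthens its base. Each length of span $j$ and each length of span $j+1$ occur together in such an extension. So the lengths of spans up to $m-1$ are distinct, and increase with the span.

Chords of span $m$ are also longer than those of span $m-2$. For even $m$, this holds because $2\rho>2c$. For odd $m$, their length $1+\rho$ exceeds every chord of the inner circle. A repetition can thus occur only among the three lengths of spans $m-1$ and $m$, two of which are different.

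One repetition can be arranged. For even $m$, the equation $4\rho^2=1+\rho^2+2\rho c$ has a root in $(c,1)$. For odd $m$, take $\rho=2\cos(\pi/(2m))-1\in(c,1)$. ∎

**Theorem 2.10.** *For all sufficiently large $n$, the least number of distances determined by a convex $n$-gon not inscribed in a circle is*
$$t_n=\Big\lfloor \tfrac32\big\lceil \tfrac n2\big\rceil\Big\rfloor-1.$$
*Moreover, the vertices of any convex $n$-gon with exactly $k<t_n$ distances are vertices of a regular $2k$-gon or $(2k+1)$-gon.*

*Proof.* The upper bound follows from Lemma 2.9 with $m=\lceil n/2\rceil$, after deleting an inner vertex if $n$ is odd. The second statement follows from the first and Lemma 2.4, since $k<t_n$ implies $2k+1<3n/2$.

Suppose now that $S$ is not concyclic and that $k\leq t_n$. In particular, $k\leq3n/4$. We must show that $k\geq t_n$.

Apply Proposition 2.7 repeatedly to the vertices not yet covered, for as long as at least $n/8$ of them remain. We obtain $s=O(1)$ circles, each containing $\Omega(n)$ vertices, which together cover at least $7n/8$ vertices. By (A), they have a common centre $O$. Let $S_i$ be the set of vertices on the $i$-th circle, $n_i$ its size and $\Theta_i$ its set of arguments. We assume $n_1\geq\dots\geq n_s$.

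Let $D_{ij}$ be the set of distances between $S_i$ and $S_j$. For a vertex $Y\neq O$, let $D_i(Y)$ be the set of distances from $Y$ to $S_i$. Each of these sets has at least $n_i/2$ elements, counting $0$ when it occurs.

Every set $\Theta_i-\Theta_j$ has $O(n)$ elements. By (D), applied to $\bigcup\Theta_i$, so does its own difference set. A squared distance between circles of radii $\rho,\rho'$ has the form $a-b\cos u$, where $(a,b)=(\rho^2+\rho'^2,2\rho\rho')$ determines the unordered pair of radii. Lemma 2.8 thus shows that *two of our distance sets with different pairs of radii share only $o(n)$ elements.*

If $O$ were a vertex, each $S_i$ would lie in an open semicircle, and $|D_{ii}|\geq n_i-1$. This would give $k\geq7n/8-o(n)$. If some other vertex $Y$ were not covered, the sets $D_{ii}$ and $D_i(Y)$ would give the same bound. So the circles cover $S$, and $s\geq2$. The sets $D_{ii}$ for $i\leq s$ and $D_{is}$ for $i<s$ now give
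$$\frac{3n}4\geq k\geq n-\frac{n_s}2-o(n).$$
It follows that $s=2$ and $n_1,n_2=n/2+o(n)$. Each of $D_{11},D_{12},D_{22}$ then has $n/4+o(n)$ elements.

By Lemma 2.4, $H_i=\Theta_i-\Theta_i$ is a subgroup of order $n/2+o(n)$. The set
$$E=(\Theta_2-\Theta_1)\cup(\Theta_1-\Theta_2)$$
has at most $2|D_{12}|=n/2+o(n)$ elements. Any coset of $H_i$ that meets $E$ contains at least $n_i$ of its elements. So $E$ lies in one coset of $H_1$, and in one coset of $H_2$. As $E-E$ contains both groups, they are equal to the same group $H$, of some order $m\geq n_1\geq\lceil n/2\rceil$. Since $n_1+n_2>m$, the set $\Theta_2-\Theta_1$ is a whole coset of $H$. This coset is its own negative, so it is $H$ or $\pi/m+H$.

Thus $S$ consists of all but $o(n)$ of the vertices of two concentric regular $m$-gons, and it realizes all their distances. We scale so that the radii are $1$ and $\rho<1$. The centre $O$ is interior to the convex hull of the outer vertices, so no inner vertex shares its argument with an outer one. The coset is therefore $\pi/m+H$. Some inner vertex has both of its outer neighbours in $S$, and convexity forces $\rho>\cos(\pi/m)$. Hence $S$ has the same distances as $Q(m,\rho)$, and Lemma 2.9 gives
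$$k\geq\lfloor3m/2\rfloor-1\geq t_n.\qquad∎$$
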